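\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Broadening and shift of two-dimensional states by mixing with heavy holes in a narrow gap semiconductor: closed-form solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mixing of two-dimensional states in a surface quantum well with the heavy hole continuum is treated analytically in the six-band Kane model. For a monotonic well of any shape it is proved that the scattering phase has a continuous limit as the heavy hole mass $m_h$ tends to infinity, so that the broadening survives in this limit. For a smooth well and arbitrary $m_h$, the asymptotic widths of both spin branches are obtained in closed form, including the prefactors. Their ratio grows as the inverse electric field, and the heavy hole channel dominates over the light hole one. Near the top of the valence band the shift and the width are given by one explicit function of energy. There the correction to the carrier concentration scales as $m_h^{-3/4}$, and that to the effective mass as $m_h^{-1/4}$.
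\end{abstract}

\maketitle

\section{Introduction}

A size-quantized level that overlaps the continuum of another band acquires a finite lifetime. The inversion layer on a $p$-type narrow gap semiconductor is a well known example, since its two-dimensional (2D) subbands extend below the top of the bulk valence band. Early calculations of this effect retained only the tunneling into light hole states~\cite{Sobkowicz,Nachev,Ziegler}.

Heavy holes were included numerically by Minkov {\it et al.}~\cite{Minkov} for inverted semiconductors, and by Larionova and Germanenko~\cite{LG} for a highly doped sample with a positive gap. The latter authors found widths up to 10~meV, which differ for the two spin branches, depend little on the heavy hole mass $m_h$, and become very small near the top of the valence band. They also found that the mixing affects the effective mass of 2D carriers more than their distribution between subbands.

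The closest analytical work known to us is that of Polkovnikov and Suris~\cite{PS} on the reflection of holes from a linear barrier. They showed that the light--heavy hole transformation is independent of the mass ratio when this ratio is small, and gave an approximate formula for it. More recent papers discuss the hybridization of surface states with heavy holes at an abrupt interface~\cite{KGK} and Zener tunneling in lattices with flat bands~\cite{LL}. We know of no formula for the widths and shifts of Ref.~\cite{LG}. Two ideas used below come from other fields. One is resonant absorption in a plasma, where conversion into a short wave is replaced by a rule for passing a singular point~\cite{Ginzburg}. The other is the geometric factor in tunneling amplitudes~\cite{Berry,Kitamura}.

In the present article the problem of Ref.~\cite{LG} is treated analytically. The limit $m_h\to\infty$ is established rigorously in Sec.~\ref{sec:theor}. The closed formulas of Sec.~\ref{sec:disc} are leading terms of matched asymptotic expansions; rigorous bounds on their remainders are not claimed.

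\section{Theoretical model}
\label{sec:theor}

We use the isotropic Kane Hamiltonian of Ref.~\cite{LG}, with momentum matrix element $P$ and remote band parameters $\gamma_1>2\gamma\ge0$. Let $k>0$ be the in-plane wave vector, and
\[
s=\sqrt{\tfrac23}\,P,\qquad a=\frac{\hbar^2(\gamma_1+2\gamma)}{2m_0},\qquad
b=\frac{\hbar^2(\gamma_1-2\gamma)}{2m_0}=\frac{\hbar^2}{2m_h}.
\]
Write the three-component wave functions of the blocks $H^\pm$ as $(iu,f,\pm h)$, and put ${\bf v}=(f,h)^T$. Multiplying out the matrices, one verifies that both blocks act on $(u,{\bf v})$ as
\begin{equation}
H^\pm=\begin{pmatrix}E_c(z)&sA\\ sA^\dagger&E_v(z)-aA^\dagger A-bB^\dagger B\end{pmatrix},
\qquad
\begin{array}{l}A=(\kappa-\partial_z,\ g),\\ B=(g,\ -\kappa-\partial_z).\end{array}
\label{H}
\end{equation}
Here $\kappa=k\cos2\theta=\pm k/2$ and $g=k\sin2\theta=\sqrt3k/2$, with $\theta=\pi/6$ for the $k^+$ branch and $\theta=\pi/3$ for the $k^-$ branch.

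The band edges $E_c$ and $E_v$ include the electrostatic energy. They are continuous, piecewise smooth, and constant in the insulator ($z<-d$) and in the bulk ($z>L$). For $z>0$ we have $E_c=E_v+E_g$ with $E_g>0$, and $E_v$ rises monotonically from $-U$ to $0$. For $z<0$ we have $E_v\le-U$. The energy $E>-U$ lies in the gap of the insulator and satisfies $a(E-E_c)<s^2$ everywhere. The last condition is weak, since $s^2/a>1.7$~eV for the parameters of Ref.~\cite{LG}.

Introduce
\[
\psi=su-aA{\bf v},\qquad \chi=-bB{\bf v},\qquad w=E-E_v,\qquad \rho=\frac{E-E_c}{s^2-a(E-E_c)}.
\]
The Schr\"odinger equation becomes $A{\bf v}=\rho\psi$ and $w{\bf v}=A^\dagger\psi+B^\dagger\chi$. For ${\bf X}=(\psi,\chi)^T$ this gives the exact system
\begin{equation}
{\bf X}'=-M{\bf X}+w{\bf v},\quad {\bf v}'=M{\bf v}+Q{\bf X},\quad
M=\begin{pmatrix}\kappa&g\\ g&-\kappa\end{pmatrix},\quad
Q=\begin{pmatrix}-\rho&0\\0&1/b\end{pmatrix}.
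\label{sys}
\end{equation}
The conserved flux is $(2/\hbar)\,{\rm Im}\,{\bf X}^\dagger{\bf v}$. Since $M^2=k^2$, elimination of ${\bf v}$ yields
\begin{equation}
{\bf X}''-\frac{w'}{w}\,({\bf X}'+M{\bf X})={\rm diag}(p_l^2,p_h^2)\,{\bf X},\qquad
p_l^2=k^2-\rho w,\quad p_h^2=k^2+\frac wb .
\label{second}
\end{equation}
Thus $\psi$ describes the light particle (electron or light hole) and $\chi$ the heavy hole, and only the field $w'$ couples them.

For $E<0$ the function $w$ has one zero, $z_0$. We assume that $E_v$ is smooth there, with slope $F=E_v'(z_0)>0$, and put $x=z-z_0$. As in Ref.~\cite{LG}, region II is the set of $(E,k)$ with $p_h^2<0<p_l^2$ in the bulk, and region III is the set where both squares are negative.

In region II the solutions bounded in the insulator form a two-dimensional space, and those bounded in the bulk a three-dimensional one. Hence Eq.~(\ref{sys}) has a real solution bounded on the whole line. For $z>L$ it has
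\begin{equation}
\chi\propto\cos\Big(\int_{z_h}^z|p_h|\,dz+\frac\pi4+\delta\Big),
\label{phase}
\end{equation}
where $z_h$ is the zero of $p_h$. A 2D level appears as a change of $\delta(E)$ by $\pi$, and the energy range of this change is its width~\cite{Sobkowicz,LG}.

For $b=0$ one has $\chi=0$ and $h=g\psi/w$, and Eq.~(\ref{sys}) reduces to the flat band system
\begin{equation}
\psi'=-\kappa\psi+wf,\qquad f'=\kappa f+(g^2/w-\rho)\psi .
\label{flat}
\end{equation}
The pair $\psi$, $f+(g^2\psi/F)\ln|x|$ obeys a system whose coefficients are integrable at $x=0$. This pair therefore has one-sided limits at $z_0$, which determine the solution; we call them its boundary values. Let $(\psi_<,f_<)$ and $(\psi_>,f_>)$ be the boundary values of the real solutions decaying into the insulator and into the bulk, respectively. Define
\begin{equation}
D(E)=\psi_<f_>-\psi_>f_<+\frac{i\pi g^2}{F}\,\psi_<\psi_> .
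\label{D}
\end{equation}

{\it For every real $E<0$ with $p_l^2>0$ in the bulk, $D(E)\ne0$. If $b\to0$, with $a$ fixed or convergent, then}
\begin{equation}
\delta(E)\to\arg D(E)\pmod\pi .
\label{limit}
\end{equation}
{\it The convergence is locally uniform in $E$. On any compact set of such energies there are no bound states for sufficiently small $b$.}

The proof has three steps.

(i) We first show that $\psi_>\neq0$. For $z>z_0$ put $r=w/E\in(0,1]$ and $n=(\psi'/\psi+\kappa)/r$. Equation~(\ref{flat}) gives $rn'=p_l^2-(nr-\kappa)^2$. Since $|\rho|$ grows with $|w|$ and $p_l^2>0$ in the bulk, we have $p_l^2>k^2(1-r)$. Hence $n'>0$ whenever $n=\kappa$.

At $z=L$ we have $n=\kappa-p_l<\kappa$, so $n$ stays below $\kappa$ as $z$ decreases. It follows that $\psi'/\psi<|\kappa|$ and $|\psi_>|\ge|\psi(L)|e^{-|\kappa|L}>0$. Now $D=0$ would require $\psi_<=0$ and then $f_<=0$, which is impossible.

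(ii) Let $\ell=(b/F)^{1/3}$, and consider the two parts of $[-d,L]$ where $|x|\ge R\ell$, with $R$ large. Below, $o(1)$ refers to $b\to0$ at fixed $R$. In the variables $\tilde f=f-g\chi/w$ and $y=\chi'/w$, the exact system reads
\begin{align*}
\psi'&=-\kappa\psi+w\tilde f,&
\tilde f'&=\kappa\tilde f+\Big(\frac{g^2}{w}-\rho\Big)\psi+\Big[\frac{gw'}{w^2}\chi\Big],\\
\chi'&=wy,&
y'&=\frac\chi b+\Big[\Big(\frac{k^2}{w}-\frac{\kappa w'}{w^2}\Big)\chi+\frac{gw'}{w^2}\psi\Big].
\end{align*}
We treat the square brackets as perturbations.

Expand $(\psi,\tilde f)$ in the solutions of Eq.~(\ref{flat}) with boundary values $(1,0)$ and $(0,1)$, and call the coefficients $\alpha=(\alpha_1,\alpha_2)$. The $\psi$ components of these solutions are bounded, and their Wronskian is unity.

The unperturbed second pair is equivalent to $by''=wy$. By the Liouville--Green theorem (Ref.~\cite{Olver}, Chap.~6), it has solutions $(b|w|)^{-1/4}\exp(\pm\int\!\sqrt{w/b}\,dz)$, with the corresponding derivatives, up to a relative error of order $\sqrt b\int|w|^{-1/4}\big|(|w|^{-1/4})''\big|dz$. This error is $O(R^{-3/2})+o(1)$; each kink of $w$ adds $O(\sqrt b)$. Expand $(\chi,y)$ in these solutions, normalized at $z=L$ for $x>0$. Call the coefficients $\beta_\pm$, and for $x<0$ include the real exponentials in them. Then $|\chi|\le C(b|w|)^{1/4}|\beta|$, and the Wronskian is again of order unity.

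Variation of constants gives integral equations for $\alpha$ and $\beta$, with kernels bounded by
\[
K(x)=C\big(b^{1/4}|x|^{-7/4}+b^{1/2}|x|^{-3/2}\big),\qquad \int K\,dx=O(R^{-3/4})+o(1).
\]
For $x<0$ the growing amplitude $\beta_+$ is integrated leftwards from $x=-R\ell$. The decaying amplitude $\beta_-$ is integrated from $z=-d$, where the boundary condition makes it small compared with $\beta_+$. No exponential in the kernels then exceeds unity.

For some fixed $R_0$, iteration therefore bounds $\alpha$ and $\beta$ throughout both intervals by a constant times their values at $x=\pm R_0\ell$. Between $x=\pm R\ell$ and the outer ends, $\alpha$ changes by at most a fraction $O(R^{-3/4})+o(1)$ of this bound. The same holds for $\beta$ at $x>0$.

(iii) Near $z_0$ put $t=x/\ell$, $\eta=\ell h$, $\Xi=\chi/(F\ell)$, and $\hat f=f+(g^2\psi/F)\ln\ell$. Normalize the solution so that $(\psi,\hat f,\eta,\Xi)$ is a unit vector at $t=0$. On every finite $t$ interval the coefficients of Eq.~(\ref{sys}) converge uniformly to those of
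\[
\frac{d\psi}{dt}=0,\qquad \frac{d\hat f}{dt}=g\eta,\qquad \frac{d\eta}{dt}=\Xi,\qquad \frac{d\Xi}{dt}=-t\eta-\frac{g\psi}{F}.
\]
Any sequence $b\to0$ thus contains a subsequence along which the solution converges to a nonzero solution of this system. The values of $\alpha$ and $\beta$ at $t=\pm R_0$ remain bounded, so step (ii) excludes exponential growth as $t\to-\infty$. In terms of the Scorer and Airy functions,
\[
\eta=C_1\,{\rm Gi}(-t)+C_2\,{\rm Ai}(-t),\qquad C_1=\pi g\psi/F .
\]

As $R\to\infty$, one has $\int_{-R}^R{\rm Ai}\,dt\to1$ and $\int_{-R}^R{\rm Gi}\,dt\to0$ (Ref.~\cite{DLMF}, Secs.~9.10 and 9.12). Furthermore,
\[
\alpha_1=\psi+o(1),\qquad \alpha_2=\hat f+g\Xi/t+(g^2\psi/F)\ln|t|+o(1),
\]
and $\Xi=O(|t|^{1/4})$. Let first $b\to0$ and then $R\to\infty$. By step (ii), $\alpha(-d)\to(\psi,f_-)$ and $\alpha(L)\to(\psi,f_+)$, where $f_+-f_-=gC_2$. The decay conditions $\psi'=\pm p_l\psi$ at the two ends make these vectors proportional to $(\psi_<,f_<)$ and $(\psi_>,f_>)$.

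For $t\to+\infty$ the oscillating part of $\Xi$ is proportional to $t^{1/4}\cos(\frac23t^{3/2}+\frac\pi4+\delta)$, with $\tan\delta=C_1/C_2$. Step (ii) carries this phase to $z=L$. Replacing $\sqrt{-w/b}$ by $|p_h|$ changes the phase integral by only $O(\sqrt b)$, so $\delta$ is the limit of the phase in Eq.~(\ref{phase}).

If $\psi\ne0$, then $gC_2=\psi(f_>/\psi_>-f_</\psi_<)$, which is Eq.~(\ref{limit}). If $\psi=0$, step (i) gives $f_+=0$. Then $C_2\ne0$, since otherwise the solution would vanish. Hence $f_-\ne0$ and $\psi_<=0$, and both sides of Eq.~(\ref{limit}) are zero modulo $\pi$. In either case the heavy hole wave has a nonzero amplitude, so the state is not bound. The limit does not depend on the subsequence, and the argument is unchanged if $E$ converges along with $b$. This completes the proof.

Thus, the steps of $\delta(E)$ do not become sharp as $m_h\to\infty$. The equation $D=0$ for the complex level energy is Eq.~(\ref{flat}) with $1/w$ understood as $1/(w+i0)$. The point $z_0$ then absorbs the flux $2\pi g^2|\psi(z_0)|^2/(\hbar F)$. For a narrow level, normalized in the well, the full width is
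\begin{equation}
\Delta=\frac{2\pi g^2|\psi(z_0)|^2}{F},\qquad\mbox{or}\qquad
\Delta=\frac{\pi P^2k^2|u(z_0)|^2}{F}\quad\mbox{for }a=0 .
\label{width}
\end{equation}

\section{Discussion}
\label{sec:disc}

We first find the widths for a smooth well and arbitrary $m_h$. Let $E_v$ be a function of $z/L$ for $z>0$, and let $L\to\infty$ at fixed $E<-bk^2$ and $k$. This corresponds to decreasing the doping level. The electron moves classically between the interface and the turning point $z_c$, where $p_l=0$ and $w=w_c$. The width is $\Delta=\hbar T/\tau$, where $T$ is the barrier transparency and
\[
\tau=2\hbar\int_0^{z_c}\frac{\partial|p_l|}{\partial E}\,dz
\]
is the period of motion across the well.

Since $a\ge b$, we have $\rho+1/b>0$, and $p_h^2-p_l^2$ has the sign of $w$. The most slowly decaying wave is therefore the light one for $z_c<z<z_0$ and the heavy one for $z_0<z<z_h$. The tunneling action is
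\begin{equation}
S=S_l+S_h=\int_{z_c}^{z_0}p_l\,dz+\int_{z_0}^{z_h}p_h\,dz .
\label{S}
\end{equation}

Away from $z_0$, the off-diagonal terms of Eq.~(\ref{second}) affect the amplitudes only in the next order. The diagonal terms give
\begin{align*}
\psi&=\sqrt{\frac{w}{p_l}}\,\exp\Big[-\int_{z_c}^z\Big(p_l+\frac{\kappa w'}{2wp_l}\Big)dz\Big],&&z_c<z<z_0,\\
\chi&=\sqrt{\frac{T|w|}{p_h}}\,\exp\Big[-\int_{z_h}^z\Big(p_h-\frac{\kappa w'}{2wp_h}\Big)dz\Big],&&z_0<z<z_h ,
\end{align*}
up to constant phases. The normalization follows from the usual connection formulas. It makes the incident flux equal to $2/\hbar$ and the outgoing flux equal to $2T/\hbar$.

The terms with $\kappa$ diverge logarithmically at $z_0$. As $w\to0$,
\begin{equation}
k\int_w^{w_c}\frac{dw}{wp_l}\simeq\ln\frac Ww,\qquad
k\int_{|w|}^{bk^2}\frac{d|w|}{|w|p_h}\simeq\ln\frac{4bk^2}{|w|}.
\label{W}
\end{equation}
The first relation defines $W$, which depends on $k$ and the band parameters but not on the shape of the well. When the small term with $a$ is dropped from $\rho$, the integral is elementary:
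\[
W=\frac{4s^2k^2}{\sqrt{E_g^2+4s^2k^2}}.
\]

Put $\nu=\cos^2\theta=\frac12+\kappa/2k$, so that $\nu=3/4$ for $k^+$ and $\nu=1/4$ for $k^-$. Let $b_l=s^2/E_g+a=\hbar^2/2m_l$, where $m_l$ is the light hole mass. For $L^{1/2}\ll|x|\ll L^{2/3}$ the two waves take the form
\begin{equation}
\psi\simeq\frac{e^{-S_l}}{\sqrt k}\,W^{\nu-1/2}|w|^{1-\nu}e^{-kx+Fx^2/4kb_l},\qquad
\chi\simeq\frac{\sqrt T\,e^{S_h}}{\sqrt k}\,(4bk^2)^{1/2-\nu}|w|^{\nu}e^{-kx+Fx^2/4kb}.
\label{outer}
\end{equation}

To join them, set $w=-Fx$ and $({\bf X},{\bf v})=e^{-kx}({\bf Y},{\bf V})$ in the regular system (\ref{sys}). The eigenvectors of $M$ are ${\bf n}=(\cos\theta,\sin\theta)$ and ${\bf e}=(-\sin\theta,\cos\theta)$, with eigenvalues $k$ and $-k$. For $x\sim L^{1/2}$ the derivatives of the envelopes are small compared with $k$. Two of the four equations then become algebraic,
\[
{\bf e}\cdot{\bf Y}=-\frac{w}{2k}\,{\bf e}\cdot{\bf V},\qquad {\bf n}\cdot{\bf V}=-\frac1{2k}\,{\bf n}\cdot Q{\bf Y},
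\]
with relative corrections of order $L^{-1/2}$. The other two are $({\bf e}\cdot{\bf V})'={\bf e}\cdot Q{\bf Y}$ and $({\bf n}\cdot{\bf Y})'=w\,{\bf n}\cdot{\bf V}$. Together they give
\[
{\bf Y}'=\frac{Fx}{2k}\,Q{\bf Y}+\frac{{\bf e}\,({\bf e}\cdot{\bf Y})}{x},\qquad Q={\rm diag}(1/b_l,1/b).
\]

Write ${\bf Y}=e^{Fx^2/4kb_l}(Y_1,Y_2)^T$ and $-Y_1\sin\theta+Y_2\cos\theta=xZ$, and let $\lambda=F(1/b-1/b_l)/2k$. Then $Y_1'=-Z\sin\theta$ and $Y_2'=\lambda xY_2+Z\cos\theta$. Differentiating $xZ$, we obtain
\[
Z'=\lambda Y_2\cos\theta,\qquad Z''=\lambda xZ'+\lambda\nu Z .
\]
The heavy wave coming from the interface is exponentially smaller at $z_0$ than the light one. We therefore need the solution that contains no heavy wave at $x<0$:
\[
Z=\frac1{\Gamma(\nu)}\int_0^\infty q^{\nu-1}e^{tq-q^2/2}\,dq,\qquad t=\sqrt\lambda\,x .
\]
It behaves as $|t|^{-\nu}$ for $t\to-\infty$, and as $\sqrt{2\pi}\,t^{\nu-1}e^{t^2/2}/\Gamma(\nu)$ for $t\to+\infty$. Hence the connection rule is
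\[
Y_1\simeq|t|^{1-\nu}\quad\longrightarrow\quad Y_2\simeq\frac{\sqrt{2\pi}\,\tan\theta}{\Gamma(\nu)}\,t^\nu e^{t^2/2}.
\]

Comparison with Eq.~(\ref{outer}) gives $T=2\pi\tan^2\!\theta\,\Lambda^{2\nu-1}e^{-2S}/\Gamma^2(\nu)$, with $\Lambda$ defined below. The widths of the two branches are
\begin{equation}
\Delta_+=\frac\hbar\tau\,\frac{2\pi\,\Lambda^{1/2}}{3\,\Gamma^2(3/4)}\,e^{-2S},\qquad
\Delta_-=\frac\hbar\tau\,\frac{6\pi\,\Lambda^{-1/2}}{\Gamma^2(1/4)}\,e^{-2S},\qquad
\Lambda=\frac{2kW}{F}\Big(1-\frac{m_l}{m_h}\Big).
\label{main}
\end{equation}
Each is to be evaluated at the position $(E,k)$ of the level concerned.

Equation~(\ref{main}) can be checked by taking the limits in the opposite order. For $b=0$ and $|x|\ll L^{1/2}$, the decaying solution of Eq.~(\ref{flat}) is $\psi\propto e^{-kx}\Psi(\nu-1,-1;2kx)$, where $\Psi$ is the Tricomi function. Passing below $x=0$, one finds $|\Psi|\simeq|2kx|^{1-\nu}$ on the left, while $\Psi=1/\Gamma(\nu+1)$ at $x=0$. Normalize this solution by Eq.~(\ref{outer}) and insert it into the absorbed flux, using $g^2=4k^2\nu(1-\nu)$. The result is Eq.~(\ref{main}) with $m_h=\infty$, including the numerical coefficients.

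Three consequences follow. First, the spin asymmetry is parametrically large. At the same $E$ and $k$,
\begin{equation}
\frac{T_+}{T_-}=\frac{\Gamma^2(1/4)}{9\,\Gamma^2(3/4)}\,\Lambda\approx0.97\,\Lambda\propto\frac1F .
\end{equation}
Neighboring levels of the two branches differ in energy by $O(1/L)$, which changes $S$ by only $O(1)$. The ratio of their widths therefore also grows in proportion to $L$.

Second, the dependence on the heavy hole mass is explicit. If the field varies little between $z_0$ and $z_h$, then at fixed $E$, $k$, and $a$,
\begin{equation}
\frac{\Delta_\pm(m_h)}{\Delta_\pm(\infty)}=\Big(1-\frac{m_l}{m_h}\Big)^{\pm1/2}\exp\Big(-\frac{2\hbar^2k^3}{3m_hF}\Big).
\label{mass}
\end{equation}
In this regime a larger mass makes the barrier thinner, because $z_h$ approaches $z_0$.

Third, the derivation also applies in region III. Direct tunneling into the light hole band has the action $\int p_l\,dz$, taken up to the light hole turning point. Since $p_l>p_h$ beyond $z_0$, this action exceeds $S$ by an amount proportional to $L$. At fixed $k\neq0$ and low doping, the heavy hole channel is thus exponentially stronger than the light hole channel retained in Refs.~\cite{Sobkowicz,Nachev,Ziegler}.

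For a rough estimate, take the parabolic well of Ref.~\cite{LG}, with $E_g=50$~meV, $P=8\times10^{-8}$~eV\,cm, $U=285$~meV, and $L\approx324$~\AA. At $E=-40$~meV and $k=10^6$~cm$^{-1}$, near the light hole border, evaluation by hand gives $F\approx0.66$~meV/\AA, $\Lambda\approx3.7$, $2S\approx1.9$, and $\hbar/\tau\approx22$~meV. Then $\Delta_+\approx9$~meV and $\Delta_-\approx2.5$~meV. The barrier is thin here, so only the scale should be compared with the 10~meV found numerically. For $m_h=0.4m_0$ the ratio (\ref{mass}) differs from unity by less than 3\%, which accounts for the weak mass dependence observed in Ref.~\cite{LG}.

Let us now turn to the shift. For a bound state, Eq.~(\ref{H}) gives $\partial E/\partial a=-\int|A{\bf v}|^2dz$ and $\partial E/\partial b=-\int|B{\bf v}|^2dz$. At fixed $P$ the remote bands therefore always lower the level. This perturbative description fails near the top of the valence band, where $z_0\to L$ and $F\to0$. This is also where the Fermi level of a $p$-type sample lies.

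From here on let $x=z-L$, and take the depletion potential $E_v=-cx^2$ for $-L<x<0$, with $c=U/L^2$. Define
\[
\xi=(b/c)^{1/4},\qquad \epsilon=\frac{E}{c\xi^2}=\frac{2E}{\hbar\omega_p},
\]
where $\omega_p=\sqrt{2c/m_h}$ is the plasma frequency of heavy holes at the density of uncompensated acceptors. We consider $\xi\to0$ at fixed $\epsilon\ne0$, with the well and the interface layer unchanged.

Suppose that for $b=0$ the subband reaches $E=0$ at $k=k_0$. Denote the normalized state at this point by the subscript 0, and put $f_L=f_0(L)$. As $x\to-0$, Eq.~(\ref{flat}) gives $\psi_0\simeq cf_Lx^3/3$, so $h_0=O(x)$. For $x>0$ we have $\psi_0=0$ and ${\bf v}_0=(f_L,h_L)^Te^{-k_0x}$, where
\[
h_L=\frac{gf_L}{\kappa-k_0},\qquad h_L^2=3^{\pm1}f_L^2 .
\]
The weight of the state in the bulk is $N_>=f_L^2/(k_0-\kappa)$. Note that $h_0$ jumps at $z=L$. A finite mass spreads this jump over a layer of thickness $\xi$.

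Take $b>0$ and $k-k_0=O(\xi^2)$. In the layer, $f$ and $h$ are of order unity, $\psi=O(\xi^2)$, and $\chi=O(\xi^3)$. To leading order $f=f_L$ and $g\psi=Eh_L$, and Eq.~(\ref{sys}) gives
\begin{equation}
-bh''+\big[E+cx^2\Theta(-x)\big]h=Eh_L ,
\label{layer}
\end{equation}
where $\Theta$ is the step function.

Normalize the solution so that it coincides with the reference state to the left of the layer. Integrating $f'=\kappa f+gh+O(\xi^2)$ across the layer shows that the light wave in the bulk has the amplitude $f_L+gI$, with $I=\int[h-h_L\Theta(x)]\,dx=O(\xi)$. This wave obeys $Ef=(\kappa-p_l)\psi$, and $p_l=k_0+O(\xi^2)$. Therefore
\begin{equation}
f_L\psi(L)=-EN_>+Eh_LI+O(\xi^4).
\label{right}
\end{equation}

On the other hand, Eq.~(\ref{sys}) implies the identity
\[
({\bf X}\cdot{\bf v}_0-{\bf X}_0\cdot{\bf v})'=E(uu_0+{\bf v}\cdot{\bf v}_0)
-{\bf X}\cdot(M-M_0){\bf v}_0-{\bf X}_0\cdot(M-M_0){\bf v}-\chi B_0{\bf v}_0 .
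\]
Integrate it over $x<0$. The left side gives $f_L\psi(L)$, and the last term contributes $O(\xi^4)$. In the other terms the solution may be replaced by the reference state. Indeed, outside the layer $f-f_0=O(\xi^2/x)$ and $h-h_0=O(\xi^2/x^2)$, while $h_0=O(x)$. The result is
\[
f_L\psi(L)=E(1-N_>)-\hbar v_0(k-k_0)+O(\xi^4\ln\xi),
\]
where $\hbar v_0=(2/k_0)\int{\bf X}_0\cdot M_0{\bf v}_0\,dz$ is the slope of the $b=0$ subband. Comparison with Eq.~(\ref{right}) gives the dispersion law
\begin{equation}
E=\hbar v_0(k-k_0)+\Sigma,\qquad \Sigma=Eh_LI\equiv c\,\xi^3h_L^2\,\sigma(\epsilon).
\label{disp}
\end{equation}

It remains to solve Eq.~(\ref{layer}). Take $\epsilon>0$ first, and put $t=x/\xi$. For $t>0$ we have $h/h_L=1+C_+e^{-\sqrt\epsilon\,t}$. For $t<0$ we have $h/h_L=\epsilon G+C_-\Phi$. Here $\Phi$ is the decaying solution of $\Phi''=(t^2+\epsilon)\Phi$ with $\Phi(0)=1$, a parabolic cylinder function. The function $G$ is the even decaying solution of $-G''+(t^2+\epsilon)G=1$, namely
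\[
G(t)=\int_0^\infty\frac{\exp(-\epsilon q-\frac12t^2\tanh2q)}{\sqrt{\cosh2q}}\,dq .
\]
Their values at the origin define
\[
\mu=\Phi'(0)=\frac{2\,\Gamma\big(\frac{\epsilon+3}4\big)}{\Gamma\big(\frac{\epsilon+1}4\big)},\qquad
J=G(0)=\sqrt2\sum_{j=0}^\infty\binom{-1/2}{j}\frac1{\epsilon+1+4j}.
\]

Direct integration gives $\int_{-\infty}^0G\,dt=\pi/2\mu$, and Green's identity gives $\int_{-\infty}^0\Phi\,dt=\mu J$. Continuity of $h$ and $h'$ requires
\[
C_-=\frac{\sqrt\epsilon\,(1-\epsilon J)}{\mu+\sqrt\epsilon},\qquad C_+=-\frac{\mu C_-}{\sqrt\epsilon}.
\]
Substituting into $I$, we find
\begin{equation}
\sigma(\epsilon)=\frac{\pi\epsilon^2}{2\mu}-\frac{\sqrt\epsilon\,\mu\,(1-\epsilon J)^2}{\mu+\sqrt\epsilon}.
\label{sigma}
\end{equation}
For $\epsilon<0$ one sets $\sqrt\epsilon=i\sqrt{|\epsilon|}$, which selects the outgoing hole. The poles of the two terms on the negative axis cancel. The width $\Delta=-2\,{\rm Im}\,\Sigma$ is then
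\begin{equation}
\Delta=2c\,\xi^3h_L^2\,\frac{\sqrt{|\epsilon|}\,\mu^2(1+|\epsilon|J)^2}{\mu^2+|\epsilon|}
\simeq\begin{cases}2h_L^2\sqrt{b|E|},& bk^2\ll|E|\ll\hbar\omega_p,\\[2pt]
\pi h_L^2|E|^{3/2}/\sqrt c,&|E|\gg\hbar\omega_p .\end{cases}
\label{thr}
\end{equation}
The second limit is independent of $m_h$. It also follows from Eq.~(\ref{width}), with $g\psi=Eh_L$ and $F=2\sqrt{c|E|}$. Equation~(\ref{thr}) shows how the broadening disappears at the top of the valence band.

Equation~(\ref{disp}) also determines the quantities measured at the Fermi level. The mixing changes the Fermi wave vector, and hence the subband concentration, by $-{\rm Re}\,\Sigma/\hbar v_0$. At fixed $\epsilon$ this is proportional to $m_h^{-3/4}$. For the effective mass $m^*=\hbar^2k(dE/dk)^{-1}$, differentiation gives
\begin{equation}
\frac{m^*}{m^*_0}=1-\xi h_L^2\,{\rm Re}\,\sigma'(\epsilon),\qquad m^*_0=\frac{\hbar k_0}{v_0},
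\end{equation}
and the correction is proportional to $m_h^{-1/4}$. In particular, for $bk^2\ll E\ll\hbar\omega_p$ the level is lowered by $h_L^2\sqrt{bE}$, and the mass is enhanced by the factor $1+\frac12h_L^2\sqrt{b/E}$.

Thus, for large $m_h$ the effective mass is parametrically more sensitive to the mixing than the concentration, in line with the trend found in Ref.~\cite{LG}. For that sample $\hbar\omega_p\approx10$~meV and $\xi\approx43$~\AA. At the highest concentrations $k\xi$ is of order unity, so the expansion cannot be used to reproduce the 10\% change of mass computed there.

\section{Conclusion}

The broadening of 2D states by heavy holes does not vanish in the limit of infinite heavy hole mass. For a monotonic well of any shape, the limiting scattering phase is the argument of the nonvanishing function (\ref{D}). For a smooth well and any mass, the widths are given by Eq.~(\ref{main}). The ratio of the $k^+$ and $k^-$ widths grows as the inverse field, and at low doping heavy holes provide the main decay channel for $k\ne0$. Near the top of the valence band the shift, the width, and the effective mass follow from the single function (\ref{sigma}), whose energy scale is the plasma energy of the heavy holes.

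\begin{thebibliography}{99}
\bibitem{Sobkowicz} P. Sobkowicz, Semicond. Sci. Technol. {\bf 5}, 183 (1990).
\bibitem{Nachev} I. Nachev, Nuovo Cimento D {\bf 12}, 1143 (1990).
\bibitem{Ziegler} A. Ziegler and U. R\"ossler, Europhys. Lett. {\bf 8}, 543 (1989).
\bibitem{Minkov} G. M. Minkov, A. V. Germanenko, V. A. Larionova, and O. E. Rut, Phys. Rev. B {\bf 54}, 1841 (1996).
\bibitem{LG} V. A. Larionova and A. V. Germanenko, arXiv:cond-mat/9612243.
\bibitem{PS} A. Polkovnikov and R. A. Suris, arXiv:cond-mat/0005229.
\bibitem{KGK} A. Khaetskii, V. Golovach, and A. Kiefer, arXiv:2107.04704.
\bibitem{LL} X. Long and F. Liu, arXiv:2601.20093.
\bibitem{Ginzburg} V. L. Ginzburg, {\em The Propagation of Electromagnetic Waves in Plasmas} (Pergamon, Oxford, 1970).
\bibitem{Berry} M. V. Berry, Proc. R. Soc. London A {\bf 430}, 405 (1990).
\bibitem{Kitamura} S. Kitamura, N. Nagaosa, and T. Morimoto, arXiv:1908.00819.
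\bibitem{Olver} F. W. J. Olver, {\em Asymptotics and Special Functions} (Academic, New York, 1974).
\bibitem{DLMF} {\em NIST Handbook of Mathematical Functions}, edited by F. W. J. Olver {\it et al.} (Cambridge University Press, Cambridge, 2010).
\end{thebibliography}

\end{document}
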